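\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Multiparton Event Generation in Hadronic Collisions
at Guaranteed Exponential Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{A generator of unweighted leading-order events with $n$ jets,
exact in colour and helicity, is constructed, and its complete cost is
proved to be singly exponential in $n$. The bound includes phase-space
sampling, unweighting and the choice of a colour flow for the shower.
With loose generation cuts, an event takes $O(3.06^n)$ operations after
a set-up of $O(8.3^n)$, up to polynomial factors. Tighter generation
cuts change the bases by an explicit factor. The result is asymptotic,
and no implementation is reported.}
\maketitle

\section{Introduction}
\label{intro}
Final states with many hard jets are usually simulated by generating
unweighted partonic events from leading-order (LO) matrix elements and
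passing them to a parton shower. Piccinini~\cite{source} reviewed this
approach for {\tt ALPGEN}~\cite{alpgen}, which reached six jets. Its
engine, the {\tt ALPHA} algorithm~\cite{alpha}, is an off-shell
recursion~\cite{bg}. It gives one $n$-parton amplitude, at assigned
momenta, helicities and colours, in $O(3^n)$ operations. An unweighted
event costs much more, because many trial points are rejected and a
colour flow must then be chosen among factorially many.

Much has been achieved since. Colour sampling~\cite{comix} has reached a
vector boson with nine jets~\cite{nine}, and learned phase-space maps
raise the unweighting efficiency~\cite{flows}. The number of trials per
event, however, is only known by measuring it. {\tt AmpliCol}~\cite{amplicol}
generates events at leading colour and reweights them. Its measured cost
is exponential over the multiplicities explored, but the exact
reweighting is factorial and eventually dominates~\cite{pyamplicol}. At
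fixed momenta and helicities, the colour sum costs a single factorial
with a Fourier transform on the symmetric group~\cite{fft}, and is
exponential in multiplet bases~\cite{multiplet}. Zhang~\cite{zhang}
gives hardness results for its exact evaluation, and a polynomial
approximation for strongly ordered MHV configurations. These results
concern one phase-space point. To our knowledge, no singly exponential
bound has been proved for the generation of a complete event.

In this paper such a bound is proved. The recursion is run on random
wave packets instead of plane waves. This yields the distribution of one
particle with all later particles integrated out, so that an event can
be built one particle at a time. No phase-space channels, adaptive grids
or searches for a maximum weight are needed. The generator is described
in sect.~\ref{gen}, and its interface to the shower in
sect.~\ref{shower}.

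\section{The wave-packet event generator}
\label{gen}
\subsection{Processes, cuts and cost}
We consider Standard Model processes $pp\to X+n$~jets with $n\ge2$, at
fixed scales and in units $\sqrt s=1$. The system $X$ is a fixed,
possibly empty, set of massive on-shell particles ($W$, $Z$, Higgs
bosons, heavy quarks). The number of quark lines is bounded by a
constant, and $m=n+O(1)$ is the number of outgoing particles. An event
$\Phi$ specifies all flavours, momenta, helicities and colours, with the
jets unordered. Its exact LO cross section is $d\sigma(\Phi)$.

Partonic generation cuts are auxiliary, and are required to be no harder
than those of the analysis~\cite{source}. We therefore introduce an
analysis region $\Omega$ and a looser region $\Omega'$:
\begin{align*}
\Omega:\quad & p_T\ge p_0,\quad |y|\le y_0,\\
 &\Delta R\ge R,\quad \xi_{1,2}\le\xi_0;\\
\Omega':\quad & p_T\ge(1-\eta)p_0,\quad |y|\le y_0+\eta,\\
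 &\Delta R\ge\theta R,\quad \xi_{1,2}\le\xi_0+\eta<1 .
\end{align*}
The first three cuts act on the jets, and $\xi_{1,2}$ are the incoming
momentum fractions. We take $R\le1$, $0<\eta\le1/2$ and $0<\theta<1$.
The size of the problem is measured by a number $L\ge n$, so large that:
\begin{itemize}
\item[(a)] $p_0$, $e^{-y_0}$, $\theta R$, $1-\theta$, $\eta$ and the
non-zero masses are at least $1/L$, while couplings, masses and widths
are at most $L$;
\item[(b)] the parton densities that enter obey $1/L\le f\le L$ and
$|f'|\le L$ for $p_0e^{-y_0}/4\le\xi\le\xi_0+\eta$;
\item[(c)] all propagator denominators obey $|D|\ge1/L$ on $\Omega'$;
\item[(d)] $\sigma(\Omega)\ge e^{-L}$.
\end{itemize}
We use a covariant gauge, and fixed widths for lines that can resonate.
For QCD lines, (c) follows from the cuts. Indeed, two or more jets have
squared mass at least of order $(p_0\theta R)^2$, and a $t$-channel
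denominator is bounded below by the product of the smallest outgoing
$E+p_z$ and $E-p_z$. Condition (d) only excludes extremely small cross
sections. The bounds below are uniform in the cuts, which may thus be
relaxed as $n$ grows.

We count operations on real numbers, including elementary functions and
random numbers. Inverting an explicit one-dimensional distribution
function is charged a polynomial cost, since bisection gives one binary
digit per step. Rounding errors are not analysed. For an accuracy
$\epsilon\le1/4$, ``poly'' denotes a polynomial in $L$ and
$\ln(1/\epsilon)$, and $O^*(c^n)$ means $c^ne^{o(n)}\,{\rm poly}$.
Errors of distributions are total variation distances, and $\gamma$ is
Euler's constant.

\medskip\noindent{\bf Theorem.} {\it Let
$\lambda=(1+\theta)^2/(1-\theta)^2$. There is a randomized set-up of
cost
\begin{equation}
O^*\big((2e^{2-\gamma}\lambda)^n\big) \label{setup}
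\end{equation}
which, with probability at least $1-\epsilon$, produces a generator of
independent unweighted events with expected cost per event
\begin{equation}
O^*\big((2e^{1-\gamma}\lambda)^n\big). \label{event}
\end{equation}
Their distribution is $\Theta\,d\sigma/\!\int\Theta\,d\sigma$, with
error at most $\epsilon$. The generation cut $\Theta(\Phi)\in[0,1]$ is
fixed by the set-up, equals $1$ on $\Omega$ and vanishes outside
$\Omega'$. The cost and the error include the assignment of a colour
flow according to eq.~(\ref{flow}).}
\medskip

For $\theta=1/n$ the factor $\lambda^n$ is bounded, and the two costs
are at most $8.3^n\,$poly and $3.06^n\,$poly. For $\theta=1/10$ the
bases are below $12.4$ and $4.6$. By comparison, $n$ gluons have $16^n$
colour and helicity states at a single phase-space point. The bases do
not depend on the process, the energy or the analysis cuts.

The proof occupies the rest of this section and sect.~\ref{flows}.

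\subsection{Sampling one particle at a time}
\label{sample}
Let $T_j(x_1,\dots,x_m)$ be a finite family of functions, not all zero.
Suppose that $T_j\in V_1\otimes\dots\otimes V_m$, where $V_i$ is a space
of square-integrable functions of $x_i$, of dimension at most $d$. The
spaces and their domains may depend on $j$. A {\it contraction} is the
number $(\ell_1\otimes\dots\otimes\ell_m)T_j$, for given linear
functionals $\ell_i$ on $V_i$. Evaluation at a point is one such
functional. We assume that orthonormal bases are available, and that
$|f|^2$ can be sampled for $f\in V_i$.

\medskip\noindent{\bf Lemma 1.} {\it The distribution proportional to
$|T_j(x)|^2$ can be sampled with error $\epsilon$, using on average
$e^{(1-\gamma)m+o(m)}$ contractions, times a polynomial in $d$ and
$\ln(1/\epsilon)$. This requires a set-up with as many contractions for
each $j$, which succeeds with probability at least $1-\epsilon$.}
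\medskip

The scheme of estimated marginals followed by rejection is that of
ref.~\cite{jvv}; marginals were estimated with random states in
ref.~\cite{bravyi}. Norm estimates from random product vectors are
studied in refs.~\cite{kron}. The use of a moment close to the first,
instead of the variance, is in the spirit of ref.~\cite{cd}.

{\it Proof.} A random wave packet $z_i$ is a functional whose values on
an orthonormal basis are independent standard complex Gaussians $g_a$.
For a linear map $F$ with singular values $s_a$, $\|Fz_i\|^2$ is
distributed as $\sum_a s_a^2|g_a|^2$. By convexity, for $t>0$,
\[
\big\langle\|Fz_i\|^{2+2t}\big\rangle\le
\Gamma(2+t)\Big(\sum_a s_a^2\Big)^{1+t}.
\]
Contract a tensor of unit norm and order at most $m$ with independent
packets, and let $W$ be the squared modulus of the result. Applying the
inequality to one factor after another gives
\[
\langle W\rangle=1,\qquad\langle W^{1+t}\rangle\le\Gamma(2+t)^m .
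\]
Put $\delta=1/(4m+4)$, $t=m^{-1/2}$ and
\[
W_0=\big[2\,\Gamma(2+t)^m/\delta\big]^{1/t}=e^{(1-\gamma)m+o(m)},
\]
where $\ln\Gamma(2+t)=(1-\gamma)t+O(t^2)$ was used. The mean of
$\min(W,W_0)$ is at least $1-\langle W^{1+t}\rangle/W_0^t\ge1-\delta/2$.
Chernoff's bound for this truncated variable shows that the average
$\overline W$ of $K$ independent copies of $W$ obeys
\begin{equation}
{\rm Prob}\,(\overline W<1-\delta)\le e^{-K\delta^2/(16W_0)} .
\label{tail}
\end{equation}

A prefix is either empty or of the form $u=(j,x_1,\dots,x_k)$, with
$0\le k\le m$. Let $Z(u)$ be $|T|^2$ summed and integrated over the
remaining variables, and let $Z=Z(\emptyset)$. In the set-up, draw $H$
independent batches, each of $K$ tuples $(z_1,\dots,z_m)$. For batch $h$
define
\begin{align*}
Z_h(u)&=\frac1K\sum_{z\in h}
 |T_j(x_1,\dots,x_k,z_{k+1},\dots,z_m)|^2,\\
I_h(u)&=\int dx\,Z_h(u,x),
\end{align*}
where $x$ is the next variable ($j$ if $u$ is empty). Both have mean
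$Z(u)$. To extend a prefix, choose the batch with the smallest $I_h(u)$
and draw $x$ with density $Z_h(u,x)/I_h(u)$. The first step is tabulated
in the set-up. At a later step the density is a mixture of $K$ terms
$|f|^2$, and each $f$ is found from $d$ contractions. A complete
proposal therefore takes $O(mHKd)$ contractions, and its density
$q(j,x)$ is known.

Call a point $(j,x)$ good if $Z_h\ge(1-\delta)Z(u)$ for all batches and
all its non-empty prefixes, and $\min_hI_h\le(1+\delta)Z(u)$ for all its
proper prefixes. By eq.~(\ref{tail}) and Markov's inequality, a fixed
point is bad with probability at most
\[
(m+1)\big[He^{-K\delta^2/(16W_0)}+(1+\delta)^{-H}\big].
\]
This is below $\epsilon^2$ for suitable $H$ and $K/W_0$ polynomial in
$m$ and $\ln(1/\epsilon)$. Hence, with probability at least
$1-\epsilon$, the bad points carry at most a fraction $\epsilon$ of $Z$.
Assume this from now on.

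At a good point the product of conditional densities telescopes:
\[
q(j,x)\ge\Big(\frac{1-\delta}{1+\delta}\Big)^{m+1}
\frac{|T_j(x)|^2}{Z}\ge\frac{|T_j(x)|^2}{2Z}.
\]
The known number $Z_0=\min_hI_h(\emptyset)$ is at most $(1+\delta)Z$.
Summing over those $j$ that have a good point also gives
$Z_0\ge(1-\delta)(1-\epsilon)Z\ge Z/2$. Accept the proposal with
probability $\min\{1,|T_j|^2/(4Z_0q)\}$. The accepted density equals
$|T_j|^2/(4Z_0)$ at good points and does not exceed it elsewhere. So the
acceptance is above $1/7$ and the error is at most $\epsilon$.
\hfill$\Box$

\subsection{The recursion for wave packets}
\label{packets}
To use Lemma~1, the amplitude must be turned into a tensor whose
contractions are cheap.

{\it Momentum conservation.} As in {\tt RAMBO}~\cite{rambo}, we generate
unconstrained momenta and transform them afterwards. Let
$p^\pm=E\pm p_z$, and let $B_v$ be the Lorentz transformation
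$p^+\to p^+$, ${\bf p}_T\to{\bf p}_T+v\,p^+$. For on-shell outgoing
momenta with sum $P$, set
\[
\xi_1=P^+,\qquad\xi_2=P^2/P^+,\qquad v={\bf P}_T/P^+ .
\]
Then $B_{-v}$ maps the configuration $x$ to an event $\Phi$. Let $dx_i$
denote $d^3p_i/2E_i$ with the sums over helicity and colour. Inserting
$1=\xi_1^2\int d^2v\,\delta^2({\bf P}_T-vP^+)$ and using Lorentz
invariance, we find
\begin{equation}
d^2v\,d\sigma(\Phi)=w(\xi_1,\xi_2)\,|M(x)|^2\prod_i dx_i .
\label{measure}
\end{equation}
Here $w$ is a constant times the two parton densities and powers of
$\xi_{1,2}$. We include in it the normalization factors of the incoming
spinors. The boosted incoming wave functions are then polynomials in
$v$. The first incoming momentum has $(+,-,T)$ components
$\xi_1(1,v^2,v)$. For the outgoing particles we use light-front
helicity wave functions~\cite{lb}. They are covariant under $B_v$ and
polynomial in ${\bf p}_T$ and $(p^+)^{\pm1/2}$.

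Put
\[
\tau=\min\Big\{\frac\eta2,\frac{(1-\theta)R}{32n}\Big\},\qquad
v_0=\frac{\tau}{16}\,e^{-y_0-1}.
\]
The relative change of a jet's ${\bf p}_T$ under $B_v$ is $|v|e^y$. For
$|v|\le2v_0$ and $|y|\le y_0+1$, each of $\ln p_T$, $y$ and $\phi$
therefore changes by at most $\tau/4$. We confine the jets to the box
$e^{-\tau}p_0\le p_T\le1$, $|y|\le y_0+\tau$, and a particle of mass
$\mu$ to the box $\mu^2\le p^+\le1$, $|p_x|,|p_y|\le1$. These boxes
contain $B_v\Phi$ whenever $\Phi\in\Omega$ and $|v|\le2v_0$. With
$\xi_-=p_0e^{-y_0}$, a lower bound for $\xi_{1,2}$ on $\Omega$, define
\begin{align*}
C&=\{P:\ \xi_-\le\xi_{1,2}\le\xi_0,\ |v|\le v_0\},\\
C'&=\{P:\ \xi_-/2\le\xi_{1,2}\le\xi_0+\eta,\ |v|\le2v_0\}.
\end{align*}
A configuration in the boxes with $P\in C'$ gives an event that passes
all the cuts of $\Omega'$, except possibly the one on $\Delta R$.

{\it Propagators.} Let $D_*\le{\rm poly}$ bound all $|D|$ on the boxes.
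Define $\widetilde M$ by the replacement
\[
\frac1D\ \to\ \frac1D\Big[1-\big(1-|D|^2/D_*^2\big)^{d_1}\Big],
\]
which is a polynomial in the real momenta. By (c), its relative error on
$\Omega'$ is at most $\exp[-d_1/(LD_*)^2]$. On $\Omega'$ the amplitude
is a sum of $n^{O(n)}$ terms, each of size at most $L^{O(n)}$ and with
fewer than $m$ propagators. So for any $b\le{\rm poly}$ there is a
$d_1\le{\rm poly}$ with $|\widetilde M-M|\le e^{-b}$ there. Moreover,
$G=\xi_1^{d_2}\widetilde M$ is a polynomial in the outgoing momenta for
some $d_2\le{\rm poly}$, and is linear in each outgoing wave function.
On the boxes $|G|\le e^{\rm poly}$.

{\it Parton densities.} Let $\psi(P)=\sqrt w\,\xi_1^{-d_2}$. We need a
polynomial $\omega(P)$ such that $a=\omega/\psi$ obeys
\begin{equation}
a\ge1\ \hbox{on }C,\qquad0\le a\le7\ \hbox{on }C', \label{window}
\end{equation}
and $|\omega G|\le e^{-b}$ on the boxes when $P\notin C'$.

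By (b), $|\ln\psi|$ and its gradient are at most poly on $C'$. Choose
$\zeta\ge1/{\rm poly}$ so that each ball of radius $5\zeta$ centred in
$C$, in the maximum norm, lies in $C'$, and $\psi$ varies on it by at
most a factor $2$. In a grid of cubes of side $\zeta$, keep those within
distance $\zeta$ of $C$. (This test involves a fixed number of
polynomial inequalities.) Form the step function equal to
$3\psi({\rm centre})$ on each kept cube and zero elsewhere. Let $\omega$
be its convolution with the Landau kernel
$\prod_{\alpha=0}^3(1-u_\alpha^2/U^2)^{d_3}$, normalized on
$|u_\alpha|\le U$, where $U\le{\rm poly}$ exceeds all momentum
differences that occur.

The kernel has weight at most ${\rm poly}\cdot e^{-d_3\zeta^2/U^2}$
outside $|u|\le\zeta$, which is negligible for a suitable
$d_3\le{\rm poly}$. Up to this remainder, $\omega\ge3\psi/2$ on $C$,
$\omega\le6\psi$ within $3\zeta$ of $C$, and $\omega=0$ farther away.
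This proves the required properties.

We now set
\begin{equation}
T=\omega\,G,\qquad T^0=a\sqrt w\,M\,{\bf 1}_{P\in C'} . \label{tensor}
\end{equation}
The difference $|T-T^0|$ can be made smaller than any prescribed
$e^{-\rm poly}$ on all configurations in the boxes for which
$P\notin C'$ or $\Phi\in\Omega'$.

For fixed flavours and incoming states, $T$ lies in
$V_1\otimes\dots\otimes V_m$. Here $V_i$ is spanned by the components of
the $i$-th wave function, multiplied by monomials in $p_i$ of degree at
most poly. Its dimension is at most poly. In the variables
$(\sqrt{p_T},y,\phi)$ for jets and $(\sqrt{p^+},p_x,p_y)$ for massive
particles, these functions are sums of products of powers and
exponentials. On a union of polynomially many boxes, their Gram matrices
and distribution functions are thus elementary. The one-particle
operations of Lemma~1 therefore cost poly.

\medskip\noindent{\bf Lemma 2.} {\it A contraction of $T$ costs
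$2^n\,{\rm poly}$ operations.}
\medskip

{\it Proof.} Close the recursion on the second incoming parton, and
treat $\xi_1$ and $v$ as indeterminates. Each subset $S$ of the other
$m+1$ legs has a current $J_S$. Let $P_S$ be the sum of the outgoing
momenta in $S$. With field indices suppressed,
\begin{equation}
J_S=\sum_{S=S_1\sqcup S_2}{\cal V}(P_{S_1},P_{S_2})\,J_{S_1}J_{S_2}
+\dots, \label{rec}
\end{equation}
where the dots stand for the quartic vertices. The factor $\cal V$ is a
vertex times a polynomial propagator, the latter omitted at the last
step. It has degree at most $d_4\le{\rm poly}$ in the momenta, $\xi_1$
and $v$. Its coefficients, including fermion signs, do not depend on how
the outgoing gluons are divided between $S_1$ and $S_2$.

Much as one-loop recursions propagate polynomial
coefficients~\cite{openloops}, we propagate the moments
\[
J_S^{(\beta)}=\Big(\bigotimes_{i\in S}\ell_i\Big)\big[P_S^\beta J_S\big],
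\quad|\beta|\le d_5+(m+1-|S|)\,d_4 .
\]
The tensor product runs over the outgoing legs in $S$, $\beta$ is a
four-component multi-index, and $d_5$ is fixed below. Each moment is a
polynomial in $\xi_1$ and $v$, so each subset carries poly numbers.
Multiply eq.~(\ref{rec}) by $(P_{S_1}+P_{S_2})^\beta$ and expand. The
functionals factorize over $S_1$ and $S_2$. Each moment of $S$ thus
becomes a combination of poly products of moments of smaller sets, all
within the stated range, summed over the splittings.

There are boundedly many legs other than outgoing gluons, and their
splittings are enumerated. What remains are sums
$\sum_{S_1\subset S}f(S_1)g(S\setminus S_1)$. On an $n$-element set,
these can be computed for all $S$ together in $O(n^22^n)$
operations~\cite{subset}. A quartic vertex needs two such convolutions.
We repeat this for each value of $|S|$, in increasing order.

Finally, substitute $\xi_1=P^+$ and $v={\bf P}_T/P^+$, and multiply by
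$\omega(P)\xi_1^{d_2}$. Each monomial in $\xi_1$ and $v$ becomes a
polynomial in $P$, of degree at most some $d_5\le{\rm poly}$. The
contraction of $T$ is therefore a known linear combination of the
moments of the last current. \hfill$\Box$

\subsection{Jet separation}
\label{masks}
Lemma~1 needs product domains, whereas the $\Delta R$ cut couples all
the jets. We cover the allowed region by random product domains, called
masks. The construction combines random ball partitions~\cite{ckr} with
the random labelling of ref.~\cite{ayz}.

Tile the cylinder $|y|\le y_0+3$ with square pixels of side between
$\tau/4$ and $\tau/2$. Distances between pixels are those between their
centres. For $|v|\le2v_0$, the pixel centre of a jet in $B_v\Phi$ is
within $\tau$ of its position in $\Phi$. Set
\[
\rho_1=\tfrac12(1-\theta)R-3\tau,\qquad\rho_2=\tfrac12(1+\theta)R-\tau .
\]
Order the pixels at random, and give each an independent uniform label
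in $\{1,\dots,n\}$. The leader of a pixel is the first pixel within
distance $\rho_2$ of it. A pixel is kept if its leader is within
$\rho_1$. The mask consists of the sets $A_1,\dots,A_n$, where $A_i$ is
the union of the kept pixels whose leader has label $i$. It
{\it covers} a configuration in the boxes if each $A_i$ contains exactly
one jet. Let ${\sf p}_*=n!/n^n\ge e^{-n}$.

\medskip\noindent{\bf Lemma 3.} {\it A covered configuration with
$P\in C'$ has $\Phi\in\Omega'$. Every configuration is covered with
probability ${\sf p}\le{\sf p}_*$. For $B_v\Phi$ with $\Phi\in\Omega$
and $|v|\le2v_0$, one has ${\sf p}\ge{\sf p}_*/(2\lambda^n)$.}
\medskip

{\it Proof.} Two jets of a covered configuration have different leaders.
The earlier leader is within $\rho_1$ of one jet's pixel and farther
than $\rho_2$ from the other's. The pixels are thus more than
$\rho_2-\rho_1=\theta R+2\tau$ apart, which proves the first claim. The
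second holds because $n$ distinct leaders have distinct labels with
probability ${\sf p}_*$.

For $\Phi\in\Omega$ the pixels are at least $R-2\tau>\rho_1+\rho_2$
apart. The small disc around one jet therefore misses the large discs
around the others. Reveal the ordering one pixel at a time, and consider
the jets that have no leader yet. The first pixel to fall in the union
of their large discs is uniform in that union. By counting pixels, it
lies in one of their disjoint small discs with probability at least
\[
\Big(\frac{\rho_1-\tau}{\rho_2+\tau}\Big)^2\ge
\frac1\lambda\Big(1-\frac1{4n}\Big)^2 .
\]
In that case it becomes the leader of exactly one jet, which is kept.
All $n$ stages succeed with probability at least $1/(2\lambda^n)$, and
the labels supply the factor ${\sf p}_*$. \hfill$\Box$
\medskip

Take the first $Q=\lceil2\nu\lambda^n/{\sf p}_*\rceil$ masks of an
independent sequence. For a configuration, let $N$ be the number of
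these that cover it, and $F$ the index of the first covering mask. Each
of the inequalities
\[
F\le\lceil\nu/{\sf p}\rceil,\qquad N\le2Q{\sf p}+\nu
\]
fails with probability at most $e^{-\nu}$. For the second, this follows
from $\langle e^N\rangle\le e^{(e-1)Q{\sf p}}$. Coverage depends only on
the occupied pixels, for which there are ${\rm poly}^n$ possibilities.
So for some $\nu\le{\rm poly}$, with probability at least
$1-\epsilon/2$, both inequalities hold for all configurations at once.

Then $Q=O^*((e\lambda)^n)$, and every $B_v\Phi$ with $\Phi\in\Omega$ and
$|v|\le2v_0$ is covered. Every covered configuration obeys
\begin{equation}
N\le7\nu\lambda^n,\qquad NF\le5\nu Q , \label{count}
\end{equation}
where the last bound uses $F\le\min\{Q,2\nu/{\sf p}\}$.

\subsection{The complete algorithm}
Let $j$ specify a mask, all flavours, and the incoming helicities and
colours. As the number of quarks is bounded, there are
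$Q\cdot{\rm poly}$ values of $j$. Let $T_j$ be the function $T$ of
eq.~(\ref{tensor}) on the boxes, with jet $i$ restricted to $A_i$.
Define
\[
I(\xi_1,\xi_2)=\int_{|v|\le2v_0}d^2v\,a^2\ \le\ 196\,\pi v_0^2 .
\]
This is elementary, because $a$ is a polynomial in $v$ at fixed
$\xi_{1,2}$. After drawing the masks and performing the set-up of
Lemma~1, an event is obtained as follows:
\begin{itemize}
\item draw $(j,x)$ by Lemma~1;
\item reject unless $P\in C'$ and the mask of $j$ is the first one that
covers $x$, which removes double counting as in ref.~\cite{klm};
\item accept with probability $\min\{1,\pi v_0^2/I\}$;
\item return $\Phi=B_{-v}x$, forgetting the jet labels.
\end{itemize}

Suppose first that the draw follows $|T^0_j|^2$ exactly. Each covering
mask labels the jets in exactly one way. By eq.~(\ref{measure}), the
first step therefore samples the measure $Na^2\,d^2v\,d\sigma$ on
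$P\in C'$. The second step replaces $N$ by $\chi$, the indicator that
$P\in C'$ and that some mask covers $x$. The output measure is
$\pi v_0^2\,\Theta\,d\sigma$, with
\[
\Theta(\Phi)=\frac{\int d^2v\,\chi\,a^2}{\max\{I,\pi v_0^2\}}\le1 .
\]
By Lemma~3, $\Theta$ vanishes outside $\Omega'$. For $\Phi\in\Omega$ we
have $\chi=1$ for all $|v|\le2v_0$, and $I\ge\pi v_0^2$ by
eq.~(\ref{window}). Hence $\Theta=1$ on $\Omega$.

By eq.~(\ref{count}), an event needs on average $O(\nu\lambda^n)$ draws
and $O(\nu Q)$ inspections of masks. By Lemmas~1 and~2, a draw costs
$O^*((2e^{1-\gamma})^n)$. Since $e<2e^{1-\gamma}$, this gives
eq.~(\ref{event}). The set-up costs as much as a draw for each $j$,
which gives eq.~(\ref{setup}).

It remains to replace $T^0$ by $T$. By (d),
\[
\sum_j\|T_j^0\|^2\ge\pi v_0^2\,\sigma(\Omega)\ge e^{-\rm poly},
\]
while the domains have total volume at most $e^{\rm poly}$. By Lemma~3,
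the estimate following eq.~(\ref{tensor}) holds on all of them. Put
$\epsilon'=\epsilon/(10^4Q^2)$, so that $\ln(1/\epsilon')\le{\rm poly}$.
Polynomial degrees then suffice for
$\|T-T^0\|\le\epsilon'\|T^0\|$, and the two normalized distributions
differ by at most $2\epsilon'$. If Lemma~1 is used with accuracy
$\epsilon'$, a draw has error at most $3\epsilon'$. The ideal acceptance
is at least $1/(196Q)$, and a draw inspects at most $Q$ masks. So the
output has error below $\epsilon/2$, and the cost bounds are unchanged.
This proves the theorem, apart from the colour flow.

The normalization comes with the events. The fraction of all proposals
that survive is $\pi v_0^2\int\Theta\,d\sigma/(4Z_0)$, up to a relative
error $O(\epsilon)$.

\section{Interfacing the events to the parton shower}
\label{shower}
\subsection{Colour flows}
\label{flows}
A Les Houches event~\cite{lha} must carry a colour flow $c$. We use the
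prescription~\cite{odagiri}
\begin{equation}
{\rm Prob}(c)=|{\cal A}_c|^2\Big/\sum_{c'}|{\cal A}_{c'}|^2 ,
\label{flow}
\end{equation}
at the momenta and helicities of the event. The partial amplitude
${\cal A}_c$ is the coefficient of a product of open strings of colour
generators, or of a trace if there are no quarks. It follows from $U(3)$
Feynman rules, together with an abelian gluon exchanged between quarks
with a factor $-1/3$~\cite{mpsw}. The usual procedures enumerate the
candidate flows~\cite{alpgen,hkss}, whose number is factorial. Lemma~1
avoids this.

Let $j$ now specify the pairing of quarks with antiquarks and the number
of gluons on each string. There are polynomially many choices. The
variables are the positions $k=1,\dots,n_g$ on the strings, with
$n_g\le n+2$, and their values $i_k$ are gluon labels. Let
$T_j(i_1,\dots,i_{n_g})$ be the corresponding ${\cal A}_c$ if the labels
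are distinct, and zero otherwise.

To contract this tensor we enlarge the colour group, a device used to
extract single partial amplitudes in ref.~\cite{alpha}. Trees have no
closed colour loops, so the ${\cal A}_c$ do not change if the factor
$-1/3$ is held fixed. Give a string of $s$ gluons its own block of $s+1$
consecutive colours. Its quark has the first of these and its antiquark
the last. Each position $k$ on the string corresponds to the matrix unit
$E_k$ linking two successive colours. Assign to gluon $i$ the colour
matrix
\[
\sum_k\ell_k(i)\,E_k ,
\]
where $\ell_k(i)$ are the components of the functional $\ell_k$.

These matrices preserve the blocks and advance the colour by one step.
Only flows with the pairing and the string lengths of $j$ can therefore
contribute, and each has colour factor $\prod_k\ell_k(i_k)$. So the
colour-dressed amplitude is exactly the required contraction. If there
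are no quarks, one fixed gluon is given the matrix unit linking the last
colour to the first, and the others are treated as a single string.

There are $O(n)$ colours, so the recursion (\ref{rec}), with the exact
propagators and subset convolution, costs $2^n\,{\rm poly}$. Lemma~1,
including its set-up, then samples eq.~(\ref{flow}) at cost
$O^*((2e^{1-\gamma})^n)$. We run it with accuracy $\epsilon/6$ and stop
after $O(\ln(1/\epsilon))$ rejections. The cost is then bounded even if
this set-up fails, and the added error is at most $\epsilon/2$. This
completes the proof of the theorem.

\subsection{Sharp partonic cuts}
The generated sample is unbiased on $\Omega$, up to the error
$\epsilon$. It can thus feed any matching scheme whose partonic cuts lie
within $\Omega$. If exactly the cuts of $\Omega$ are wanted, the other
events are discarded. This multiplies the cost per event by at most
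\[
\kappa=\sigma(\Omega')/\sigma(\Omega),
\]
a ratio of two physical cross sections. Counting diagrams gives
$\sigma(\Omega')\le L^{O(n)}$. Hence $\ln\kappa\le{\rm poly}$, and the
required change $\epsilon\to\epsilon/\kappa$ is harmless. We have not
proved that $\kappa$ is singly exponential. For most values of the cuts,
however, only its logarithm enters the base.

Take $\theta=1/2$ and let $\Lambda\le{\rm poly}$ be an upper bound on
$\ln\kappa$. Let $\Omega_t$, $0\le t\le1$, interpolate the four cuts
linearly from $\Omega$ to $\Omega'$, and put
$k=2+\lceil20\Lambda/n\rceil$. Since $\sigma(\Omega_t)$ increases with
$t$,
\[
2\int_0^{1/2}dt\,\ln\frac{\sigma(\Omega_{t+1/k})}{\sigma(\Omega_t)}
\le\frac{2\Lambda}k\le\frac n{10}.
\]
The ratio is therefore at most $e^n$ for at least $90\%$ of the values
$t\in[0,1/2]$. Apply the theorem to $\Omega_t$, with $\eta$ replaced by
$\eta/k$ and $\theta$ by $1-1/(2k)$. Then $\lambda\le16k^2$, and the
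generation region lies inside $\Omega_{t+1/k}$. For these $t$, both the
set-up and an event with the sharp cuts $\Omega_t$ cost
\[
O^*\big([c_0(1+\Lambda/n)]^{2n}\big),
\]
with an absolute constant $c_0$. If $L$ is polynomial in $n$ and
$\sigma(\Omega)\ge n^{-O(n)}$, this is $e^{O(n\ln\ln n)}$ at fixed
accuracy, which is less than any positive power of $n!$.

\section{Summary}
Unweighted LO events with $n$ jets, exact colour and helicity, and a
colour flow for the shower can be generated at a provably singly
exponential cost. With loose generation cuts the base per event is
$2e^{1-\gamma}\simeq3.05$, close to the base $3$ of a single call to
{\tt ALPHA}. The bound holds however the matrix element is peaked within
the cuts, and depends only polylogarithmically on the accuracy.

The result has three limitations. The number of quark lines is bounded,
and the heavy particles are left undecayed. Sharp generation cuts carry
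the extra cost given in sect.~\ref{shower}. Finally, the subexponential
factors are large, so no gain over existing programs is claimed at
present multiplicities. Most of the polynomial factor comes from using
one global polynomial for each propagator. A multiscale representation
of the currents would be the natural next step towards an
implementation.

\end{document}
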